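\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Th}[theorem]{Theorem}
\newtheorem{Lm}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\title[A Short Proof of Nonlinearity for Besov Extensions]
{A Short Proof of the Nonlinearity of Extension Operators for Traces of Besov Spaces: The Limiting Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2010]{46E35, 46E30}
\keywords{Besov spaces, traces, extension operators, metric measure spaces, Rademacher functions}

\begin{abstract}
Let $p\in[1,\infty)$, $\theta\in(0,p)$, and let $E$ be an Ahlfors--David codimension-$\theta$ regular subset of a uniformly locally doubling metric measure space $X$ with a local weak $(1,p)$-Poincar\'e inequality. Chikalov recently proved that, if $\mathcal H_\theta\lfloor_E$ has a nontrivial nonatomic part, then a bounded extension operator from $L_p(E,\mathcal H_\theta\lfloor_E)$ to $B^{\theta/p}_{p,1}(X)$ cannot be linear. We give a short elementary proof which is the same for all $p$. It rests on an estimate for averages over concentric balls and on the dominated convergence theorem. Neither the Poincar\'e inequality nor the lower Ahlfors--David bound is needed.
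\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
A solution of the \emph{trace problem} for a function space usually has two parts: a description of the restrictions of its elements to a given set, and an operator which extends such restrictions back to the ambient space. For Sobolev and Besov spaces and sufficiently regular sets, this operator can typically be chosen linear. This note concerns a limiting case in which it cannot.

The first example is the space $W^1_1(\mathbb R^n)$. Its trace-space to a hyperplane is $L_1(\mathbb R^{n-1})$ by a theorem of Gagliardo \cite{gagl}, and Peetre \cite{Peetre} showed that the trace operator has no bounded linear right inverse. Kazaniecki and Wojciechowski \cite{kaz_woj} found a simple reason for this: such an inverse would embed $L_1$, and with it the span of the Rademacher functions, into $\ell_1$. In the Besov scale, Burenkov and Gol'dman \cite{bur_gold} obtained the counterparts of both theorems for $B^{1/p}_{p,1}(\mathbb R^n)$, whose trace-space is $L_p(\mathbb R^{n-1})$.

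Chikalov has carried the latter results over to metric measure spaces. In \cite{chik_tr} he identified the trace-space of $B^{\theta/p}_{p,1}(X)$ to a regular set of codimension $\theta$ with an $L_p$-space, and in \cite{chik_lin} he ruled out bounded linear extension operators. The proof in \cite{chik_lin} first develops a description of the Besov norm by hyperbolic fillings, which embeds the Besov space into $\ell_1(\ell_p)$. For $p\ne2$, it then uses Khintchine's inequality and the fact that $\ell_1(\ell_p)$ contains no copy of $\ell_2$. For $p=2$ this fact is false, and a second proof is given. That proof involves weak compactness in Bochner spaces, Lipschitz partitions of unity, and a reconstruction estimate derived from the Poincar\'e inequality.

\emph{Our aim} is to prove the theorem of \cite{chik_lin} directly from the definitions, for all $p$ at once. We use none of the tools just listed, nor the trace theorem of \cite{chik_tr}.

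\subsection{Main result}
We work in the setting of \cite{chik_lin}. Thus $(X,d)$ is a complete separable metric space, and $\mu$ is a Borel regular measure such that $0<\mu(B_r(x))<\infty$ for every open ball $B_r(x)$. The measure $\mu$ is \emph{uniformly locally doubling} if, for every $R>0$, the ratio $\mu(B_{2r}(x))/\mu(B_r(x))$ is bounded on $X\times(0,R]$.

For a real-valued $f\in L_1^{\operatorname{loc}}(X)$, denote its \emph{averages} and \emph{mean oscillations} by
\begin{equation}
M_rf(x):=\fint\limits_{B_r(x)}f\,d\mu=\frac1{\mu(B_r(x))}\int\limits_{B_r(x)}f\,d\mu,
\qquad
\overline\Delta_rf(x):=\fint\limits_{B_r(x)}|f-M_rf(x)|\,d\mu.
\end{equation}
For $p\in[1,\infty)$ and $\theta\in(0,p)$, the \emph{Besov space} $B^{\theta/p}_{p,1}(X)$ is defined by the norm
\begin{equation}
\|f\|_{B^{\theta/p}_{p,1}(X)}:=\|f\|_{L_p(X)}+\int\limits_0^1t^{-\theta/p}\|\overline\Delta_tf\|_{L_p(X)}\frac{dt}t.
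\end{equation}
The \emph{codimension-$\theta$ Hausdorff measure} of $G\subset X$ is
\begin{equation}
\mathcal H_\theta(G):=\lim_{\delta\to0}\inf\Bigl\{\sum_i r_i^{-\theta}\mu(B_{r_i}(x_i)):\ G\subset\bigcup_iB_{r_i}(x_i),\ 0<r_i<\delta\Bigr\},
\end{equation}
the coverings being at most countable. We consider closed sets $E\subset X$ such that, for some $C_E>0$,
\begin{equation}
\label{eq.upper}
\mathcal H_\theta(E\cap B_r(x))\le C_E\,r^{-\theta}\mu(B_r(x)),\qquad (x,r)\in E\times(0,1].
\end{equation}
\emph{Ahlfors--David codimension-$\theta$ regularity} means that both \eqref{eq.upper} and a matching lower bound hold. A function $\phi$ on $E$ is the \emph{trace} of $f$, written $\phi=\operatorname{Tr}f$, if
\begin{equation}
\label{eq.trace}
\lim_{r\to0}\fint\limits_{B_r(x)}|f-\phi(x)|\,d\mu=0\qquad\text{for $\mathcal H_\theta$-a.e. }x\in E.
\end{equation}
Finally, $\operatorname{Ext}$ is an \emph{extension operator} if $\operatorname{Tr}\operatorname{Ext}\phi=\phi$ for every $\phi$ in its domain.

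\begin{Th}
\label{Th.main}
Let $p\in[1,\infty)$ and $\theta\in(0,p)$. Let $\mu$ be uniformly locally doubling, and let $E\subset X$ be a closed set satisfying \eqref{eq.upper}. If $\mathcal H_\theta\lfloor_A$ is nonatomic for some measurable $A\subset E$ with $0<\mathcal H_\theta(A)<\infty$, then no extension operator
\begin{equation}
\operatorname{Ext}:L_p(E,\mathcal H_\theta\lfloor_E)\to B^{\theta/p}_{p,1}(X)
\end{equation}
is both bounded and linear.
\end{Th}

This contains \cite[Theorem~1.2]{chik_lin}, where the same conclusion is reached under two further hypotheses: a local weak $(1,p)$-Poincar\'e inequality on $X$ and the lower Ahlfors--David bound for $E$.

The idea is to record only the increments of the averages $M_{2^{-k}}f(x)$ at points $x\in A$. They form an integrable function $Df$ on $A\times\mathbb N$, whatever the value of $p$, and their sum over $k$ is the trace of $f$. If $f_j$ are the images of the Rademacher functions under a bounded linear extension operator, then the functions $Df_j$ tend to zero pointwise but not in $L_1$. Hence suitable sums of $n$ of them have norm of order $n$, while sums of $n$ Rademacher functions have norm $o(n)$.

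Playing the Rademacher functions against an $\ell_1$-type norm is the strategy of \cite{kaz_woj} and \cite{chik_lin}. Our last step is a gliding hump selection, as is the proof of \cite[Theorem~3.2]{chik_lin}, the idea of which is credited there to Kislyakov. We carry it out by means of the elementary $L_1$ case of the Br\'ezis--Lieb lemma \cite{BL}. Behind it lies the classical fact that a weakly null sequence in $L_1$ which tends to zero almost everywhere tends to zero in norm (see \cite[Section~IV.8]{DS}). The estimates for averages are of a standard kind (compare \cite[Section~2.2]{chik_tr} and \cite[Section~2.2]{chik_lin}). None of these results is assumed below. The simplification comes from using $D$ in place of an isomorphic embedding of the Besov space: a function never has to be reconstructed from its averages, and the target is $L_1$ for every $p$.

\subsection{Plan of the paper}
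There are two further sections.
\begin{itemize}
\item Section~2 introduces the operator $D$ and establishes its three properties.
\item Section~3 deduces Theorem~\ref{Th.main} from them.
\end{itemize}

\section{Preliminaries}
From now on, $X$, $p$, $\theta$, $E$, and $A$ are as in Theorem~\ref{Th.main}. The notation $a\lesssim b$ means that $a\le Cb$ with $C$ depending only on these data. We equip $A$ with the nonatomic probability measure $\nu:=\mathcal H_\theta(A)^{-1}\mathcal H_\theta\lfloor_A$.

\subsection{Averages over balls}
For measurable $g\ge0$, the function $x\mapsto\int_{B_r(x)}g\,d\mu$ is lower semicontinuous by Fatou's lemma. Hence, for $g\in L_p(X)$, the average $M_rg$ is a Borel function defined at every point of $X$, and it may be restricted to $A$.

\begin{Lm}
\label{Lm.average}
For all $r\in(0,1/2]$ and $g\in L_p(X)$,
\begin{equation}
\|M_rg\|_{L_1(A,\nu)}\lesssim r^{-\theta/p}\|g\|_{L_p(X)}.
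\end{equation}
\end{Lm}

\begin{proof}
For $y\in X$, put $G_y:=A\cap B_r(y)$. If $x\in G_y$, then $G_y\subset E\cap B_{2r}(x)$, so \eqref{eq.upper} and the doubling property give $\nu(G_y)\lesssim r^{-\theta}\mu(B_r(x))$. Thus $\int_{G_y}\mu(B_r(x))^{-1}d\nu(x)\lesssim r^{-\theta}$. By the Jensen inequality and the Tonelli theorem,
\begin{equation}
\begin{split}
\|M_rg\|_{L_1(A,\nu)}^p
&\le\int\limits_A\fint\limits_{B_r(x)}|g(y)|^p\,d\mu(y)\,d\nu(x)\\
&=\int\limits_X|g(y)|^p\int\limits_{G_y}\frac{d\nu(x)}{\mu(B_r(x))}\,d\mu(y)
\lesssim r^{-\theta}\|g\|_{L_p(X)}^p,
\end{split}
\end{equation}
as required.
\end{proof}

\subsection{Besov spaces and increments of averages}
Let $\Omega:=A\times\mathbb N$ carry the product of $\nu$ and the counting measure on $\mathbb N=\{1,2,\ldots\}$.

\begin{Def}
Given $f\in B^{\theta/p}_{p,1}(X)$, define $Df:\Omega\to\mathbb R$ by
\begin{equation}
Df(x,1):=M_{1/4}f(x),\qquad Df(x,k):=M_{2^{-k-1}}f(x)-M_{2^{-k}}f(x),\quad k\ge2.
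\end{equation}
\end{Def}

\begin{Lm}
\label{Lm.D}
The linear map $D$ has the following properties:
\begin{enumerate}
\item for every $\omega\in\Omega$, the functional $f\mapsto Df(\omega)$ is bounded on $B^{\theta/p}_{p,1}(X)$;
\item if $\phi=\operatorname{Tr}f$, then $\|\phi\|_{L_1(A,\nu)}\le\|Df\|_{L_1(\Omega)}$;
\item $\|Df\|_{L_1(\Omega)}\lesssim\|f\|_{B^{\theta/p}_{p,1}(X)}$.
\end{enumerate}
\end{Lm}

\begin{proof}
(1) By H\"older's inequality, $|M_rf(x)|\le\mu(B_r(x))^{-1/p}\|f\|_{L_p(X)}$.

(2) By \eqref{eq.trace}, the sums $\sum_{k=1}^NDf(x,k)=M_{2^{-N-1}}f(x)$ tend to $\phi(x)$ for $\nu$-a.e. $x$. For such $x$ we have $|\phi(x)|\le\sum_k|Df(x,k)|$, and it remains to integrate over $A$.

(3) Let $k\ge2$, $r=2^{-k}$, and $t\in(2r,4r]$. If $x\in A$ and $y\in B_r(x)$, then
\begin{equation}
B_{r/2}(x)\subset B_r(x)\subset B_t(y)\subset B_{5r}(x),
\end{equation}
and these four balls have comparable measures by the doubling property. Therefore
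\begin{equation}
|Df(x,k)|\le\fint\limits_{B_{r/2}(x)}|f-M_tf(y)|\,d\mu+\fint\limits_{B_r(x)}|f-M_tf(y)|\,d\mu\lesssim\overline\Delta_tf(y).
\end{equation}
Averaging over $y\in B_r(x)$ gives $|Df(x,k)|\lesssim M_r(\overline\Delta_tf)(x)$. Hence, by Lemma~\ref{Lm.average},
\begin{equation}
\|Df(\cdot,k)\|_{L_1(A,\nu)}\lesssim t^{-\theta/p}\|\overline\Delta_tf\|_{L_p(X)},\qquad t\in(2^{1-k},2^{2-k}].
\end{equation}
These intervals, $k\ge2$, partition $(0,1]$, and each has measure $\log2$ with respect to $dt/t$. Integrating in $t$ and summing in $k$, we get
\begin{equation}
\sum_{k=2}^\infty\|Df(\cdot,k)\|_{L_1(A,\nu)}\lesssim\int\limits_0^1t^{-\theta/p}\|\overline\Delta_tf\|_{L_p(X)}\frac{dt}t.
\end{equation}
Finally, $\|Df(\cdot,1)\|_{L_1(A,\nu)}\lesssim\|f\|_{L_p(X)}$ by Lemma~\ref{Lm.average} with $r=1/4$.
\end{proof}

\section{The main result}
Since $\nu$ is finite and nonatomic, every measurable subset of $A$ splits into two parts of equal measure (Sierpi\'nski's theorem, see \cite[Section~1.12]{Bog}). Halve $A$, then halve both parts, and so on. For each set halved at the $j$th stage, let $\varepsilon_j$ equal $1$ on one half and $-1$ on the other. The resulting \emph{Rademacher functions} $\varepsilon_j:A\to\{-1,1\}$ are orthonormal in $L_2(A,\nu)$. We extend them by zero to $E$.

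\begin{proof}[Proof of Theorem~\ref{Th.main}]
Suppose that $\operatorname{Ext}$ is a bounded linear extension operator, and put
\begin{equation}
f_j:=\operatorname{Ext}\varepsilon_j,\qquad g_j:=Df_j.
\end{equation}
By Lemma~\ref{Lm.D}(2) and (3), $1\le\|g_j\|_{L_1(\Omega)}<\infty$.

\emph{Step 1}. A sum $S$ of $n$ distinct Rademacher functions satisfies $|S|\le n$ and $\|S\|_{L_1(A,\nu)}\le\|S\|_{L_2(A,\nu)}=\sqrt n$, so that $\int_A|S|^pd\nu\le n^{p-1}\sqrt n$. Since $\operatorname{Ext}$ is bounded and linear, there is a constant $K$ such that
\begin{equation}
\label{eq.sublinear}
\|f_{j_1}+\dots+f_{j_n}\|_{B^{\theta/p}_{p,1}(X)}\le Kn^{1-\frac1{2p}}\qquad\text{for all $n$ and all }j_1<\dots<j_n.
\end{equation}

\emph{Step 2}. We claim that $g_j(\omega)\to0$ for every $\omega\in\Omega$. Otherwise, for some $\omega$ and $\delta>0$, infinitely many of the numbers $g_j(\omega)$ have the same sign and modulus at least $\delta$. Adding $n$ of them and using Lemma~\ref{Lm.D}(1) and \eqref{eq.sublinear}, we obtain $n\delta\le C(\omega)Kn^{1-\frac1{2p}}$, which fails for large $n$.

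\emph{Step 3}. Let $h\in L_1(\Omega)$. The functions $|h+g_j|-|g_j|$ are bounded in modulus by $|h|$ and, by Step~2, converge to $|h|$ pointwise. By dominated convergence, their integrals tend to $\|h\|_{L_1(\Omega)}$. As $\|g_j\|_{L_1(\Omega)}\ge1$, it follows that
\begin{equation}
\|h+g_j\|_{L_1(\Omega)}\ge\|h\|_{L_1(\Omega)}+\frac12\qquad\text{for all sufficiently large }j.
\end{equation}
Applying this successively to $h=0$, $h=g_{j_1}$, $h=g_{j_1}+g_{j_2}$, and so on, we choose $j_1<j_2<\cdots$ so that each new term increases the norm by at least $1/2$. Then, by Lemma~\ref{Lm.D}(3) and \eqref{eq.sublinear},
\begin{equation}
\frac n2\le\|g_{j_1}+\dots+g_{j_n}\|_{L_1(\Omega)}\lesssim\|f_{j_1}+\dots+f_{j_n}\|_{B^{\theta/p}_{p,1}(X)}\le Kn^{1-\frac1{2p}}
\end{equation}
for every $n$. Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{Remark}
The norm on the domain of $\operatorname{Ext}$ enters only through \eqref{eq.sublinear}. The same proof, with the exponent $1-\frac1{2q}$, therefore excludes bounded linear extension operators from $L_q(E,\mathcal H_\theta\lfloor_E)$ to $B^{\theta/p}_{p,1}(X)$ for every $q\in[1,\infty)$.
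\end{Remark}

\end{document}
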